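# Free regular and continuous algebras: the exact scope of the Ésik–Kozen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ésik and Kozen proved that, in a variety of ordered algebras defined by inequalities between finite terms, the free Δ-algebra is the Δ-definable part of the free ω-continuous algebra. We prove this for inequalities between arbitrary infinite terms, for Horn axioms whose premises have closed right-hand sides, and for arbitrary presentations. We then show that this is optimal among classes of Horn clauses closed under substitution. The proof of optimality yields a preservation theorem: the classical syntactic test for admissibility in fixed-point induction is complete, up to equivalence, for finite quantifier-free formulas with regular terms. Admissibility of these formulas is decidable.

## 1. Known results and what is new

Let Δ be a family of finite and infinite terms closed under substitution, such as the regular or the algebraic trees. The main theorem of Ésik and Kozen [3, Theorem 5.1] says:

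> If E is a set of inequalities between **finite** terms, then the free Δ-algebra satisfying E is the subalgebra of the free ω-continuous model of E formed by the values of the terms in Δ. It is isomorphic to the completion of the free ordered model of E by Δ-ideals.

Their proof uses the fact that ideal completion preserves such inequalities [1]. Ideal completion does not preserve existing suprema, so the proof does not cover axioms that mention an infinite term, such as a Kleene star.

The strongest related results that I know are the following.

- Jung, Moshier and Vickers [5], and Keimel and Lawson [6], construct directed completions that respect prescribed suprema and preserve inequalities between finite terms.
- Mulder, Pous and Wagemaker [9], extending [2], give canonical models of closed languages for hypotheses between fixed-point expressions. Their algebras are complete lattices with join-preserving operations. In their background equations, each variable occurs exactly once on each side.
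- Möller [8] studies continuous models of Horn specifications through ideal completion.
- Igarashi [4] and Paulson [10] give sufficient syntactic conditions for a formula to be *admissible*, that is, preserved by suprema of chains.

This paper determines how far the Ésik–Kozen theorem extends.

1. **Extension** (Theorems 1 and 2). The axioms may contain arbitrary infinite terms and any number of premises u ≤ c with c closed. Arbitrary relations may be imposed on the generators. Every model, free or not, embeds in a directed-complete model.
2. **Optimality** (Theorems 3 and 4, Corollary 5). Every clause not equivalent to one of this form has a substitution instance for which the result fails. For regular terms we also classify all finite Boolean combinations of inequalities, and the classification is decidable.
3. **Failure of ideal completion** (Proposition 6). One regular inequality and four finite ones can have nontrivial continuous models, none of which is an ideal completion or a continuous domain.

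The proofs of Theorems 1 and 2 use the completion method of [5, 6] and the admissibility argument of [4, 10]. I claim no novelty for those techniques. The converse results need different constructions and, to my knowledge, are new. In particular, they show that the sufficient conditions for admissibility are also necessary.

## 2. Definitions and results

### Algebras and coterms

An *ordered algebra* over a finitary signature Σ is a poset with least element ⊥ and monotone operations. Morphisms are monotone homomorphisms preserving ⊥. Subalgebras contain ⊥ and carry the induced order.

Directed sets are nonempty. Call every directed set *∞-directed*, and every countable one *ω-directed*. For κ ∈ {ω, ∞}, an algebra is *κ-continuous* if κ-directed sets have suprema and the operations preserve them. Morphisms of these algebras also preserve them.

A *coterm* is a finite or infinite term, possibly with leaves ⊥. It is *closed* if it has no variables, and *regular* if it has finitely many distinct subterms. For a unary symbol g, we write $g^\omega=g(g(\cdots))$. Let $FT\,X\subseteq CT\,X$ be the sets of finite terms and of all coterms over X. Write $s\ll t$ if s is finite and is obtained from t by replacing some subterms by ⊥.

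For an assignment $\alpha:X\to A$, put
$$t\langle\alpha\rangle=\{s(\alpha):s\ll t\}.$$
This set is ω-directed.

Following [3], a *quasi-regular family* consists of sets $FT\,X\subseteq\Delta X\subseteq CT\,X$ closed under substitution. A *Δ-algebra* is an ordered algebra in which all the sets $t\langle\alpha\rangle$ with $t\in\Delta X$ have suprema, written $t(\alpha)$, and the operations preserve these suprema. Morphisms of Δ-algebras preserve them too.

Every ω-continuous algebra is a CT-algebra, and every CT-algebra is a Δ-algebra. In a κ-continuous algebra, evaluation of coterms commutes with substitution, and $\alpha\mapsto t(\alpha)$ preserves κ-directed suprema.

### Satisfaction

We allow axioms to contain coterms outside Δ, so we must say what they mean.

A *translation* of A is a composite of zero or more maps $a\mapsto f(a_1,\dots,a,\dots,a_n)$. The supremum of a nonempty set is *stable* if every translation preserves it.

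The suprema $t(\alpha)$, $t\in\Delta X$, in a Δ-algebra are stable. Indeed, the image of $t\langle\alpha\rangle$ under one of the maps above is cofinal in the corresponding set for the coterm $f(y_1,\dots,t,\dots,y_n)$, so we can iterate. Likewise, κ-directed suprema in a κ-continuous algebra are stable.

For nonempty $S\subseteq A$, let $\nu S$ be the intersection of all sets $\{a:p(a)\le d\}$ that contain S, where p is a translation and $d\in A$. Then
$$\nu S={\downarrow}b\quad\text{if $S$ has the stable supremum }b.\tag{1}$$
The identity translation gives one inclusion and stability gives the other.

We say that $s\le t$ *holds at α* if $s\langle\alpha\rangle\subseteq\nu(t\langle\alpha\rangle)$. By (1), **this is the usual condition $s(\alpha)\le t(\alpha)$** whenever A is ω-continuous, or A is a Δ-algebra and s, t belong to Δ.

Fix a countably infinite set V of variables. A *formula* is a possibly infinitary Boolean combination of inequalities between coterms over V. An algebra *satisfies* it if it holds at all assignments. An *instance* of a formula is obtained by substituting finite terms, possibly over a larger signature, for its variables.

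The words *valid*, *entails* and *equivalent* refer to truth at each assignment in each ω-continuous algebra. A formula is *admissible* if, in every ω-continuous algebra, the set of assignments at which it holds is closed under suprema of increasing sequences. Instances of admissible formulas are admissible.

A *clause* is a formula $\bigwedge P\Rightarrow\bigvee Q$, where P is any set of inequalities and Q is a finite set of inequalities. It is *Horn* if $|Q|=1$.

A *bound* is an inequality $u\le c$ with c closed. A clause is *bounded* if all its premises are bounds. It is *Δ-bounded* if, in addition, their right-hand sides lie in Δ∅.

Every inequality between coterms is a Δ-bounded Horn clause. So are the semiring axioms $x\le1\Rightarrow x\le xx$ and $xx\le0\Rightarrow x\le0$. Linearity of the order and absence of zero divisors are bounded clauses that are not Horn.

### Results

**Theorem 1.** *Let Δ be quasi-regular, T a set of Δ-bounded Horn clauses, X a set, and R a set of inequalities between coterms over X. Free models of T on generators X subject to the relations R exist among the Δ-algebras, the ω-continuous algebras and the ∞-continuous algebras. They form a chain of subalgebras*
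$$F_\Delta\subseteq F_\omega\subseteq F_\infty$$
*with the same generator map ι, and*
$$F_\Delta=\{t(\iota):t\in\Delta X\}.$$

The proof describes the elements as closed sets of finite terms. For finite inequalities, this description reduces to the Δ-ideals of [3].

**Theorem 2.** *Every ordered algebra A has extensions $A\subseteq\hat A_\omega\subseteq\hat A_\infty$, with $\hat A_\kappa$ κ-continuous, such that:*

1. *both extensions preserve the stable suprema of A and the truth values of formulas at assignments into A;*
2. *$\hat A_\omega$ satisfies the same admissible formulas as A;*
3. *$\hat A_\infty$ satisfies the same bounded clauses as A.*

In particular, the Δ-models and the ∞-continuous models of any set of bounded clauses satisfy exactly the same formulas.

**Theorem 3.** *If φ is not admissible, there is a theory T, consisting of one instance of φ and some inequalities, that has a nontrivial CT-algebra as a model but no nontrivial ω-continuous model.*

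*The coterms of T lie in every quasi-regular family containing those of φ and $\mathsf g^\omega$, where $\mathsf g$ is a new symbol. If φ is finite, so is T.*

**Theorem 4.**

1. *A clause, with arbitrary coterms, is admissible if and only if it is valid or its set of premises is equivalent to a set of bounds.*
2. *A finite formula with regular coterms is admissible if and only if it is equivalent to a finite conjunction of finite bounded clauses with regular coterms. This property is decidable. If the formula is a conjunction of Horn clauses, the bounded clauses can be chosen Horn.*

**Corollary 5.** *Let Δ be the family of regular coterms. Let 𝒞 be a class of finite conjunctions of finite Horn clauses with regular coterms, over varying signatures. Suppose 𝒞 contains all regular inequalities and is closed under instances.*

*Then the conclusion of Theorem 1 holds for all theories T ⊆ 𝒞 if and only if every member of 𝒞 is equivalent to a finite conjunction of Δ-bounded Horn clauses.*

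Closure under instances is needed. For example, $x=y\Rightarrow f(x)\le g(y)$ is not admissible, but as a universally quantified axiom it says only $f(x)\le g(x)$. We do not classify individual axioms apart from their instances.

## 3. Two completion lemmas

Square brackets denote images of sets. A *nucleus* on an ordered algebra A is a closure operator γ on its nonempty subsets such that each $\gamma S$ is a lower set and
$$p[\gamma S]\subseteq\gamma(p[S])\quad\text{for every translation }p.$$
Let $A_\gamma$ be the set of γ-closed sets, ordered by inclusion. Define
$$f(C_1,\dots,C_n)=\gamma f[C_1\times\dots\times C_n],\qquad \eta(a)=\gamma\{a\}.$$

**Lemma 3.1.** *The algebra $A_\gamma$ is ∞-continuous, and η is a morphism of ordered algebras. For nonempty sets and nonempty families,*
$$\bigvee_i\gamma S_i=\gamma\bigcup_iS_i,\qquad f(\gamma S_1,\dots,\gamma S_n)=\gamma f[S_1\times\dots\times S_n].\tag{2}$$
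*For every coterm t and assignment α into A,*
$$t(\eta\alpha)=\gamma(t\langle\alpha\rangle).\tag{3}$$

*Proof.* Every closed set contains ⊥, so $\gamma\{\bot\}$ is the least element. The first identity in (2) holds for every closure operator. The second follows by applying the translation condition one argument at a time.

By (2), the operations preserve nonempty suprema in each argument, hence directed suprema jointly. Also by (2), η is a homomorphism. It is monotone because closed sets are lower sets. Finally,
$$t(\eta\alpha)=\bigvee_{s\ll t}\eta(s(\alpha))=\gamma(t\langle\alpha\rangle).\qquad∎$$

The *κ-closure* of a subset of a κ-continuous algebra is its least superset closed under κ-directed suprema.

**Lemma 3.2.** *Let D be κ-continuous, let A be a subalgebra, and let $\bar A$ be its κ-closure.*

1. *If $Z\subseteq D^V$ contains $A^V$ and is closed under κ-directed suprema, then $Z\supseteq\bar A^V$. In particular, $\bar A$ is a κ-continuous subalgebra.*
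2. *The assignments at which a bounded clause holds are closed under κ-directed suprema. In particular, bounded clauses are admissible.*

*Proof.* (1) Enumerate V. We show by induction that Z contains every assignment whose first n coordinates lie in $\bar A$ and whose other coordinates lie in A. For the step, fix all coordinates except coordinate n+1. The values of that coordinate that give a member of Z include A and are closed under κ-directed suprema. They therefore include $\bar A$.

Any $(a_1,a_2,\dots)\in\bar A^V$ is the supremum of the assignments $(a_1,\dots,a_n,\bot,\bot,\dots)$, so it lies in Z. For the last assertion, take $Z=\{(a_i)_i:f(a_1,\dots,a_n)\in\bar A\}$.

(2) Suppose the clause holds at every member of a κ-directed set K of assignments, and its premises hold at $\bigvee K$. The premises are bounds, so they hold at every member of K. Hence every member satisfies one of the finitely many conclusions. One conclusion holds cofinally in K, and by continuity it holds at $\bigvee K$. ∎

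## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 2

The operator ν is a closure operator, and its closed sets are lower sets. It is a nucleus because translations are closed under composition. This operator is familiar from the construction of injective hulls [7, 11].

By (1), $\eta(a)={\downarrow}a$, so $\eta:A\to A_\nu$ is an order embedding. By (1) and (2), it preserves stable suprema. By (3), an inequality holds at α in A if and only if it holds at ηα in $A_\nu$. The same is then true of every formula.

Identify A with $\eta[A]$, and let $\hat A_\kappa$ be its κ-closure in $A_\nu$. Coterms have the same values in $\hat A_\kappa$ as in $A_\nu$, which proves assertion 1.

Every ω-directed set contains a cofinal increasing sequence, so Lemma 3.2(1) gives assertion 2. The two parts of Lemma 3.2 together give assertion 3. ∎

### Proof of Theorem 1

**Construction.** Put $W=FT\,X$. Given a nucleus γ on W and an assignment σ into W, say that $s\le t$ is *γ-true at σ* if
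$$s\langle\sigma\rangle\subseteq\gamma(t\langle\sigma\rangle).$$
By (3), this means that it holds in $W_\gamma$ at ησ. Call γ *suitable* if:

- each relation in R is γ-true at the inclusion $X\to W$; and
- whenever all premises of a clause of T are γ-true at some $\sigma:V\to W$, so is its conclusion.

The constant operator with value W is suitable. A pointwise intersection of nuclei is a nucleus. Since the clauses are Horn, a pointwise intersection of suitable nuclei is suitable. So there is a least suitable nucleus, which we now call γ. It does not depend on Δ.

Let $\iota=\eta|_X$. Let $F_\kappa$ be the κ-closure of $\eta[W]$ in $W_\gamma$, and put
$$F_\Delta=\{t(\iota):t\in\Delta X\}=\bigl\{\gamma\{s:s\ll t\}:t\in\Delta X\bigr\}.\tag{4}$$
Then $F_\Delta\subseteq F_\omega\subseteq F_\infty$.

**These algebras are models.** By suitability and Lemma 3.2, $F_\kappa$ is a κ-continuous model of T in which R holds at ι.

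Since Δ is closed under substitution, $F_\Delta$ is closed under evaluation of Δ-coterms in $F_\omega$. Thus it is a Δ-algebra, and those coterms have the same values in both algebras.

Consider an assignment α into $F_\Delta$. Any inequality true at α in $F_\omega$ is true at α in $F_\Delta$, because there are fewer translations p and elements d to test. For a premise $u\le c$ with $c\in\Delta\emptyset$, the converse also holds. By (1), in either algebra it says that the value of c bounds $u\langle\alpha\rangle$. Hence $F_\Delta$ satisfies T, and R holds there at ι.

**Freeness.** Let B be an ordered model of T, and suppose R holds at $\beta:X\to B$. Let $h:W\to B$ be the morphism extending β, and define
$$\gamma'S=h^{-1}[\nu(h[S])].$$
This is a closure operator whose closed sets are lower sets. For each translation p of W there is a translation p′ of B with $hp=p'h$, so γ′ is a nucleus.

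An inequality is γ′-true at σ exactly when it holds in B at hσ. So γ′ is suitable, and $\gamma S\subseteq\gamma'S$ for all S. Consequently the map
$$H:W_\gamma\to B_\nu,\qquad H(C)=\nu(h[C])$$
satisfies $H(\gamma S)=\nu(h[S])$. By (2), H preserves the operations and nonempty suprema. Identifying B with its image in $B_\nu$, we have $H\eta=h$.

If B is a Δ-algebra, its Δ-suprema remain suprema in $B_\nu$. Thus $H(t(\iota))=t(\beta)\in B$ for $t\in\Delta X$. So H restricts to a morphism of Δ-algebras $F_\Delta\to B$ taking ι to β. It is unique by (4).

If B is κ-continuous, it is closed under κ-directed suprema in $B_\nu$. Then $H^{-1}[B]$ is closed under such suprema and contains $\eta[W]$, so it contains $F_\kappa$. Thus H restricts to the required morphism $F_\kappa\to B$. Two such morphisms agree on $\eta[W]$, and hence on its κ-closure. ∎

**The original theorem as a special case.** Suppose T consists of inequalities between finite terms and R is empty. Let $\pi:W\to FX$ be the quotient map onto the free ordered model of T.

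The nucleus $S\mapsto\pi^{-1}[{\downarrow}\pi[S]]$ is suitable. It is contained in γ, because η factors through π. So it equals γ, and (4) is the completion of FX by Δ-ideals. This recovers both assertions of [3, Theorem 5.1].

## 5. Proof of Theorem 3

Choose an ω-continuous algebra D and assignments $\alpha_0\le\alpha_1\le\cdots$ at which φ holds, such that φ fails at their supremum $\alpha_\omega$. We index these assignments by two chains. The supremum of the first is the value of a coterm. The supremum of the second is not, and so can be removed.

**The algebra.** Form $A^+$ by adjoining to D two chains
$$\bot=b_0<b_1<\dots<b_\omega,\qquad \bot<z_0<z_1<\dots<z_\omega,$$
with no further comparabilities. Extend the operations of Σ by treating every new argument as ⊥.

Put $|b_n|=n$, and $|y|=0$ for all other y. In sums of indices, ω is absorbing. Add the following operations, with one $\mathsf q_x$ for each variable x of φ:
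$$\mathsf o=z_0,\qquad \mathsf g(y)=b_{|y|+1},\qquad \mathsf q_x(y)=\alpha_{|y|}(x),$$
$$\mathsf s(z_n)=z_{n+1},\qquad \mathsf e(z_n,y)=b_{|y|+n+1}.$$
If z is none of the $z_n$, $n\le\omega$, put $\mathsf s(z)=\mathsf e(z,y)=\bot$.

For each inequality $\theta=(u\le v)$ occurring in φ that is false at $\alpha_\omega$, add
$$\mathsf k_\theta(y,w)=\begin{cases}\bot&\text{if }y\le v(\alpha_\omega),\\ w&\text{otherwise.}\end{cases}$$
An increasing sequence in $A^+$ lies within D or within one of the two chains. It follows directly that $A^+$ is ω-continuous.

Let $A=A^+\setminus\{z_\omega\}$. This is a subalgebra. We claim that it is closed under evaluation of all coterms.

Let α be an assignment into A, and let $r\ll r'$ be finite terms. If $r(\alpha)=z_n$, then $r'(\alpha)=z_n$. This follows by induction on r, since there are only three cases:

- r is a variable or $\mathsf o$. Then $r'=r$.
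- $r=\mathsf s(r_1)$ with $r_1(\alpha)=z_{n-1}$. Apply the induction hypothesis to $r_1$.
- $r=\mathsf k_\theta(r_1,r_2)$ with $r_1(\alpha)\not\le v(\alpha_\omega)$ and $r_2(\alpha)=z_n$. The first condition persists when $r_1$ grows, and the second persists by induction.

So if $t\langle\alpha\rangle$ contains some $z_n$, that element is its maximum. Its supremum is therefore never $z_\omega$. This proves the claim. Hence A is a nontrivial CT-algebra, with coterms evaluated as in $A^+$.

**The theory.** Let a superscript † denote the substitution $x\mapsto\mathsf q_x(\mathsf g^\omega)$. The theory T consists of:

(a) $\mathsf o\le\mathsf s(\mathsf o)$, $\ \mathsf e(\mathsf o,y)=\mathsf g(y)$, and $\mathsf e(\mathsf s(z),y)=\mathsf e(z,\mathsf g(y))$;

(b) $u^\dagger\le v^\dagger$, for each inequality $u\le v$ of φ true at $\alpha_\omega$;

(c) $w\le\mathsf k_\theta(u^\dagger,w)$ and $\mathsf k_\theta(v^\dagger,w)\le\bot$, for each inequality $\theta=(u\le v)$ of φ false at $\alpha_\omega$;

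(d) the instance of φ under $x\mapsto\mathsf q_x(\mathsf e(z,\bot))$.

This theory has the syntactic properties stated in the theorem.

In A, (a) holds by the definitions. We have $\mathsf g^\omega=b_\omega$, so $u^\dagger$ has value $u(\alpha_\omega)$. This gives (b) and (c). For $z\in A$, the number $n=|\mathsf e(z,\bot)|$ is finite, and (d) says that φ holds at $\alpha_n$. Thus A satisfies T.

Now let B be an ω-continuous model of T. By (a), the elements $\mathsf s^n(\mathsf o)$ form an increasing sequence, and $\mathsf e(\mathsf s^n(\mathsf o),y)=\mathsf g^{n+1}(y)$. Their supremum ζ therefore satisfies $\mathsf e(\zeta,\bot)=\mathsf g^\omega$. Taking $z=\zeta$ in (d), we find that $\varphi^\dagger$ holds in B.

But φ fails at $\alpha_\omega$. So for some inequality $\theta=(u\le v)$ of φ, the truth value of $\theta^\dagger$ in B differs from that of θ at $\alpha_\omega$. By (b), θ must be false at $\alpha_\omega$ and $\theta^\dagger$ true in B. Then (c) gives
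$$w\le\mathsf k_\theta(u^\dagger,w)\le\mathsf k_\theta(v^\dagger,w)\le\bot$$
for every $w\in B$. Hence B is trivial. ∎

## 6. Proof of Theorem 4

**Lemma 6.1.** *Let φ be admissible, and let $\alpha\le\beta$ be assignments in an ω-continuous algebra D. Suppose that every inequality occurring in φ that holds at α also holds at β. If φ holds at α, then it holds at β.*

*Proof.* In $D^{\mathbb N}$, let $\alpha_n$ equal β in the first n coordinates and α in the rest. These assignments increase. An inequality of φ holds at $\alpha_n$ exactly when it holds at α. So φ holds at every $\alpha_n$, and hence at their supremum, which is β in every coordinate. ∎

**Lemma 6.2 (simulation).** *Fix an assignment α in an ω-continuous algebra. Let Z be a set of pairs of coterms. Suppose that each $(u,v)\in Z$ satisfies one of the following:*

- *$u(\alpha)\le v(\alpha)$;*
- *$u=f(u_1,\dots,u_n)$, and there are $v_i$ with $(u_i,v_i)\in Z$ and $f(v_1,\dots,v_n)(\alpha)\le v(\alpha)$.*

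*Then $u(\alpha)\le v(\alpha)$ for all $(u,v)\in Z$.*

*Proof.* We show that $r(\alpha)\le v(\alpha)$ whenever $r\ll u$ and $(u,v)\in Z$, by induction on r. This is clear if $r=\bot$ or the first alternative holds. Otherwise $r=f(r_1,\dots,r_n)$ with $r_i\ll u_i$, and we use the induction hypothesis and monotonicity. Now take the supremum over r. ∎

For a set S of coterms closed under subterms, and subsets $U_i\subseteq S$, write
$$\dot f(U_1,\dots,U_n)=\{f(v_1,\dots,v_n)\in S: v_i\in U_i\text{ for all }i\}.$$
Throughout this section, $\mathcal P(S)$ is ordered by **reverse** inclusion. Its least element is S, and its suprema are intersections.

### Part 1: clauses with arbitrary coterms

Sufficiency follows from Lemma 3.2(2). For necessity, let $\varphi=(\bigwedge P\Rightarrow\bigvee Q)$ be admissible and not valid. Let L be the set of bounds entailed by P. Fix $s\le t$ in P. We must show that L entails $s\le t$.

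By Theorem 1, there is a free ω-continuous algebra B on V subject to P. Let $\beta:V\to B$ be its generator map. An inequality holds at β exactly when P entails it. Since φ is not valid, it fails at β.

Let S be the set of subterms of t, including t. Let $v^\circ$ be the closed coterm obtained from v by replacing every variable by ⊥. For $b\in B$, put
$$\Gamma(b)=\{v\in S:b\le v^\circ\text{ in }B\}.$$
On $D=\mathcal P(S)\times B$, define
$$f\bigl((U_1,b_1),\dots,(U_n,b_n)\bigr)=\bigl(\dot f(\bar U)\cup\Gamma(f(\bar b)),\ f(\bar b)\bigr).$$
The maps Γ and $\dot f$ are ω-continuous, and binary union commutes with intersections of decreasing sequences. So D is ω-continuous.

Since $\dot f(\Gamma b_1,\dots,\Gamma b_n)\subseteq\Gamma(f(\bar b))$, the map $j(b)=(\Gamma b,b)$ is an ω-continuous embedding $B\to D$. Thus φ fails at jβ. Define
$$\alpha(x)=\bigl(\Gamma(\beta x)\cup(S\cap\{x\}),\ \beta x\bigr).$$
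Then $\alpha\le j\beta$. The second projection is an ω-continuous morphism taking α to β. Hence every inequality true at α is true at β, and so at jβ. By Lemma 6.1, φ fails at α. In particular, its premise $s\le t$ holds at α.

Write $u(\alpha)=(U_u,u(\beta))$. For $v\in S$ and $r\ll v$, induction on r gives $v\in U_r$. Taking the intersection over r gives $v\in U_v$. Therefore $t\in U_t\subseteq U_s$.

By the definitions of D and α, every pair $(u,v)$ with $v\in U_u$ falls under one of three cases:

- $v\in\Gamma(u(\beta))$, so that $u\le v^\circ$ belongs to L;
- u and v are the same variable;
- $u=f(\bar u)$ and $v=f(\bar v)$, with $v_i\in U_{u_i}$ for all i.

The inequality $v^\circ\le v$ is valid. So Lemma 6.2 applies to these pairs at every assignment satisfying L. Since $(s,t)$ is one of the pairs, L entails $s\le t$. ∎

### Part 2: finite formulas with regular coterms

Let S be the finite set of all subterms of the coterms in φ. The *type* of an assignment in an ω-continuous algebra is the set of pairs $(u,v)\in S^2$ such that $u\le v$ holds there. A type is a preorder on S, and we also regard it as a set of inequalities.

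The truth value of φ depends only on the type. Call a type *good* if φ holds at assignments of that type, and *bad* otherwise.

An *obstruction* is an ordered algebra with at most $4^{|S|}$ elements, together with assignments $\alpha\le\beta$ of types $\sigma\subseteq\tau$, where σ is good and τ is bad. Finite ordered algebras are ω-continuous. So by Lemma 6.1, an admissible formula has no obstruction.

**Separation claim.** *Suppose there is no obstruction. Let σ be a good type contained in a bad type τ. Then some bound $\theta_{\sigma\tau}$ with regular coterms holds at every assignment of type τ and fails at every assignment of type σ.*

*Proof.* Let ρ be the set of pairs $(u,v)\in S^2$ for which there is a closed regular coterm c such that
$$\tau\text{ entails }u\le c\qquad\text{and}\qquad\sigma\text{ entails }c\le v.\tag{5}$$
If some $(u,v)$ lies in $\rho\setminus\sigma$, then $u\le c$ is the required bound. So assume $\rho\subseteq\sigma$. We construct an obstruction.

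For a relation ξ on S, write ξU for the image of U under ξ, and write ξu for $\xi\{u\}$. From (5),
$$(u,v)\in\tau\ \Longrightarrow\ \rho v\subseteq\rho u.\tag{6}$$
Also $\rho\bot=S$ if $\bot\in S$.

On $D=\mathcal P(S)\times\mathcal P(S)$, define the monotone operations
$$f\bigl((U_1,U'_1),\dots,(U_n,U'_n)\bigr)=\bigl(\sigma\dot f(\bar U)\cup\rho\dot f(\bar U'),\ \tau\dot f(\bar U')\bigr).$$
For $\xi\in\{\sigma,\rho\}$, put $\alpha_\xi(x)=(\xi x,\tau x)$ for variables $x\in S$, and assign the least element to the other variables. We show that
$$u(\alpha_\xi)=(\xi u,\tau u)\qquad\text{for all }u\in S.\tag{7}$$
Fix ξ, and write $u(\alpha_\xi)=(U_u,U'_u)$.

*Step 1: $U_u\supseteq\xi u$ and $U'_u\supseteq\tau u$.* If $u=f(\bar u)\in S$, then by reflexivity u belongs to both $\dot f(\sigma u_1,\dots,\sigma u_n)$ and $\dot f(\tau u_1,\dots,\tau u_n)$. For either choice of ξ, this gives
$$f\bigl((\xi u_1,\tau u_1),\dots,(\xi u_n,\tau u_n)\bigr)\le(\xi u,\tau u).$$
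Induction on r now gives $r(\alpha_\xi)\le(\xi u,\tau u)$ whenever $r\ll u\in S$. Take the supremum over r.

*Step 2: $U'_u\subseteq\tau u$.* Let $v\in U'_u$. If u is ⊥ or a variable, then $(u,v)\in\tau$. If $u=f(\bar u)$, there is $f(\bar v)\in S$ with $v_i\in U'_{u_i}$ and $(f(\bar v),v)\in\tau$. Apply Lemma 6.2 at an assignment of type τ.

*Step 3: $U_u\subseteq\xi u$.* If $u=f(\bar u)$, Step 2 gives $\dot f(U'_{u_1},\dots,U'_{u_n})\subseteq U'_u\subseteq\tau u$. By (6),
$$\rho\dot f(U'_{u_1},\dots,U'_{u_n})\subseteq\rho u\subseteq\xi u.$$
Hence each pair $(u,v)\in S^2$ with $v\in U_u$ either belongs to ξ, or satisfies
$$u=f(\bar u),\qquad v_i\in U_{u_i}\text{ for all }i,\qquad (f(\bar v),v)\in\sigma\tag{8}$$
for some $f(\bar v)\in S$. If $\xi=\sigma$, Lemma 6.2 at an assignment of type σ finishes the step.

Suppose $\xi=\rho$. We define a closed coterm $c_{uv}$ for each of these finitely many pairs. If $(u,v)\in\rho$, choose $c_{uv}$ as in (5). Otherwise, choose data as in (8) and impose the equation
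$$c_{uv}=f(c_{u_1v_1},\dots,c_{u_nv_n}).$$
Unfolding this finite guarded system gives closed regular coterms.

At any assignment satisfying τ, Lemma 6.2 applies to the pairs $(u,c_{uv})$. At any assignment satisfying σ, it applies to the pairs $(c_{uv},v)$. So every $c_{uv}$ satisfies (5), and all the pairs belong to ρ. This completes Step 3 and proves (7).

By (7) and $\sigma\subseteq\tau$, the type of $\alpha_\sigma$ is σ. By (7) and (6), the type of $\alpha_\rho$ is τ. Finally, $\rho\subseteq\sigma$ gives $\alpha_\sigma\le\alpha_\rho$. Since $|D|=4^{|S|}$, this is an obstruction, contrary to assumption. The claim follows. ∎

Suppose now that φ has no obstruction. For each bad type τ, let $\psi_\tau$ be the finite bounded clause
$$\bigwedge_{\sigma\subseteq\tau,\ \sigma\text{ good}}\theta_{\sigma\tau}\quad\Longrightarrow\quad\bigvee_{(u,v)\in S^2\setminus\tau}u\le v.$$
It fails at every assignment of type τ. It holds at every assignment of a good type σ: if $\sigma\subseteq\tau$, a premise fails, and otherwise a conclusion holds. Thus φ is equivalent to $\bigwedge_\tau\psi_\tau$.

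Conjunctions of bounded clauses are admissible by Lemma 3.2(2). So admissibility, absence of obstructions, and the stated normal form are equivalent.

**Decidability.** Only the symbols and variables of φ matter in an obstruction, since all others can be interpreted as ⊥. There are finitely many candidates to check. In each, regular coterms, given by finite systems of equations, are evaluated by finite iteration from ⊥.

**The Horn case.** Let φ be a conjunction of Horn clauses, and let L be the set of premises of $\psi_\tau$. Then φ and L together entail one of the conclusions of $\psi_\tau$. Otherwise, take a counterexample for each conclusion and form their product, which is the one-element algebra if there are no conclusions. At the product assignment, φ holds and $\psi_\tau$ fails, a contradiction. So each $\psi_\tau$ can be replaced by a bounded Horn clause. ∎

### Proof of Corollary 5

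By Theorem 2(1), equivalent formulas have the same models among Δ-algebras. Sufficiency therefore follows from Theorem 1.

Conversely, a member of 𝒞 without the stated form is not admissible, by Theorem 4(2). Theorem 3 then gives a finite theory $T\subseteq\mathcal C$ for which $\mathsf o\le\bot$ holds in every ω-continuous model but fails in a Δ-model. The conclusion of Theorem 1 fails for T, already with $X=R=\emptyset$. ∎

## 7. Ideal completions do not suffice

In (4), closed sets replace the ideals of [3]. The next result shows that no choice of underlying ordered algebra would allow ideals to be used.

**Proposition 6.** *The following five inequalities have a nontrivial ∞-continuous model:*
$$\mathsf d\le\mathsf g^\omega,\qquad w\le\mathsf m(\mathsf d,\mathsf d,\mathsf o,w),\qquad \mathsf m(\mathsf d,\bot,\mathsf o,w)\le\bot,$$
$$\mathsf m(x,x,z,w)\le\mathsf m(x,x,\mathsf s(z),w),\qquad \mathsf m(\mathsf d,\mathsf g(y),\mathsf s(z),w)\le\mathsf m(\mathsf d,y,z,w).$$
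*No nontrivial model is the completion of an ordered algebra by ideals, by ω-ideals, or by Δ-ideals with $\mathsf g^\omega\in\Delta\emptyset$. No nontrivial ∞-continuous model has a continuous domain as its underlying poset.*

*Proof.* Take a chain $\bot=b_0<b_1<\dots<b_\omega$, an element d with $\bot<d<b_\omega$, and elements $e_0,e_1,\ldots$ above ⊥, with no further comparabilities. Interpret the symbols as follows, where n is finite:

- $\mathsf d=d$ and $\mathsf o=e_0$;
- $\mathsf g(b_n)=b_{n+1}$, and $\mathsf g$ takes the value $b_\omega$ elsewhere;
- $\mathsf s(e_n)=e_{n+1}$, and $\mathsf s$ takes the value ⊥ elsewhere;
- $\mathsf m(x,y,e_n,w)=w$ if $(x,y)\not\le(d,b_n)$, and $\mathsf m$ takes the value ⊥ in all other cases.

These operations preserve directed suprema. The first three axioms are immediate. The fourth holds because $(x,x)\le(d,b_n)$ exactly when $x=\bot$. The fifth holds because $y\le b_n$ implies $\mathsf g(y)\le b_{n+1}$.

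Now take a model of one of the excluded kinds. In it, $\mathsf d$ is the stable supremum of a directed set K, each member of which lies below some $\mathsf g^n(\bot)$. In a continuous domain, take the elements way below $\mathsf d$. In an ideal completion, take the principal ideals contained in $\mathsf d$. There the operations preserve directed unions, and $\mathsf g^\omega$ is the union of the ideals $\mathsf g^n(\bot)$.

For $k\in K$ with $k\le\mathsf g^n(\bot)$, the axioms give
$$\mathsf m(k,k,\mathsf o,w)\le\mathsf m(k,k,\mathsf s^n(\mathsf o),w)\le\mathsf m(\mathsf d,\mathsf g^n(\bot),\mathsf s^n(\mathsf o),w)\le\mathsf m(\mathsf d,\bot,\mathsf o,w)\le\bot.$$
By directedness and stability, $\mathsf m(\mathsf d,\mathsf d,\mathsf o,w)=\bot$. The second axiom then gives $w=\bot$ for every w. ∎
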